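\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RG}{R\Gamma}
\begin{document}
\begin{center}{\large {\bf A Converse to Deligne's Local Freeness Theorem}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

Let $A$ be a Noetherian ring with connected spectrum $S$. By a {\it family} we mean a smooth projective morphism $f:X\to S$ with geometrically connected fibers. A subscript $\Q$ denotes tensor product with $\Q$ over ${\mathbb Z}$. Thus $S_\Q$ consists of the points of $S$ of characteristic zero, and it may be empty.

Kempf [6] showed that a suitable duality on a sheaf forces a symmetry of its Grothendieck complex. This explains the parity theorems of Mumford [9] and Atiyah--Rees [2]. The question behind these results is how coherent cohomology is able to vary in a family. For the structure sheaf, Hodge theory imposes a restriction. By a theorem of Deligne [3, Th\'eor\`eme 5.5], over $S_\Q$ the sheaves $R^if_*\Omega^j_{X/S}$ are locally free and commute with base change. We show that, up to a shift of degrees, nothing else restricts the modules $H^i(X,\cO_X)$.

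\noindent {\bf Theorem 1.} Let $A$ be a regular local ring with infinite residue field, and let $Q_0,\dots,Q_l$ be finitely generated $A$-modules. The following are equivalent.

(a) Each $(Q_i)_\Q$ is a projective $A_\Q$-module.

(b) There are a family $X\to S$ and an integer $m$ with
\[H^{m+i}(X,\cO_X)\cong Q_i\qquad (0\le i\le l).\]

\noindent In (b) one can arrange that $X$ has relative dimension $m+l+1$, that $H^{m+l+1}(X,\cO_X)$ is free, and that $H^j(X,\cO_X)=0$ for $0<j<m$. If $A$ is not assumed regular, the equivalence holds when (b) asks only that $Q_i$ be a direct summand of $H^{m+i}(X,\cO_X)$.

Condition (a) is empty in characteristic $p$ and over a discrete valuation ring of mixed characteristic. There every sequence of modules occurs. Some shift is necessary since, for instance, $H^1(X,\cO_X)$ is torsion-free when $A$ is a domain. Passing to $X\times\PP^j$ gives the statement about direct summands for $\Omega^j_{X/S}$ as well.

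Many failures of Hodge theory at a prime $p$ have been found since Serre [12]. Suh [13] obtained arbitrarily large jumps of the geometric genus in mixed characteristic. Kothari [7] obtained arbitrarily large jumps of Hodge and de Rham cohomology in characteristic $p$. Petrov [10] found varieties that lift to the Witt vectors and whose Hodge--de Rham spectral sequence does not degenerate. These results exhibit particular phenomena. I know of no earlier one that prescribes the modules, the complex or the jumping locus over a general base. Theorem 1 is closer in spirit to Vakil's Murphy's law [15].

The proof goes through a converse to the Kodaira vanishing theorem, and it borrows three ideas. Lauritzen--Rao [8] and Totaro [14] violate Kodaira vanishing on projective bundles over homogeneous spaces. Their bundles are Frobenius pull-backs, whereas ours exist over any ring. Grassmannians serve as approximations to a classifying space, a device which goes back to Godeaux and Serre (see [1] and [12]). Finally our bundles are built from monads, as in Horrocks [5].

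\bigskip
\noindent {\bf \S1. The results on complexes.}

A {\it free complex} will be a bounded complex of finitely generated free $A$-modules. Isomorphisms of complexes are taken in the derived category. Call a free complex $K$ {\it concentrated} if
\[H^i(K\otimes k(s))=0\quad\mbox{ for all } i\ne 0 \mbox{ and all } s\in S_\Q .\]
The dual of a concentrated complex is concentrated. If some nonzero integer vanishes in $A$, every free complex is concentrated.

\noindent {\bf Theorem 2.} Let $A$ be local with infinite residue field, and let $K$ be a concentrated complex in degrees $\le 0$. For every sufficiently large $n$ there is a family $X\to S$ of relative dimension $n$ with
\[\RG(X,\cO_X)\cong A\oplus K[-n].\]

Conversely, over a local ring, suppose that a family of relative dimension $n$ has $H^i(X_s,\cO_{X_s})=0$ for $0<i<n$ and $s\in S_\Q$. Then its Grothendieck complex has the above form, because the constants split off from a minimal free complex. So Theorem 2 classifies the Grothendieck complexes of such families, up to the shift.

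\noindent {\bf Theorem 3.} Let $P$ be a concentrated complex in degrees $\ge0$. Here $A$ need not be local. In every sufficiently large relative dimension there is a family $Y\to S$ with a relatively very ample invertible sheaf $L$ such that $\omega_{Y/S}^{-1}$ is relatively very ample and
\[\RG(Y,\cO_Y)=A,\qquad \RG(Y,\omega_{Y/S}\otimes L)\cong P .\]

By Kodaira's theorem the hypothesis on $P$ is necessary. Kodaira vanishing has been known to fail in characteristic $p$ since Raynaud [11]. The point here is that the whole complex is prescribed, over any base, including ${\mathbb Z}$. This is consistent with Deligne--Illusie [4], whose vanishing theorem for liftable varieties concerns $H^i(L^{-1})$ with $i<p$.

We indicate what is not proved. We do not determine the least possible dimensions. When a complex has cohomology over $S_\Q$ in several degrees, we realize it only if it is a direct sum of shifts of the complexes in Theorem 2 (Lemma 4). This suffices for the modules, but it leaves open whether all extensions between such pieces occur. The residue field is taken infinite only for Bertini's theorem. If it is finite, the proofs apply after a finite \'etale local extension of $A$.

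\noindent {\bf Proof that Theorem 3 implies Theorem 2.}

Let $K$ lie in degrees $-\lambda,\dots,0$. Apply Theorem 3 to $P=K^\vee$, with $Y$ of relative dimension $n+1$ and $n>\lambda$. Grothendieck duality gives
\[\RG(Y,L^{-1})\cong P^\vee[-n-1]=K[-n-1].\]
Embed $Y$ in a projective space over $A$ by $L$. By Bertini's theorem the closed fiber has a smooth hyperplane section. Lift its equation to $A$ and let $X\subset Y$ be the zero scheme. Then $X$ is a relative Cartier divisor which is smooth over $S$ along the closed fiber. As $X$ is proper and $A$ is local, it is smooth everywhere. We have an exact triangle
\[K[-n-1]\longrightarrow A\longrightarrow \RG(X,\cO_X).\]
The first term is a free complex in positive degrees, so the first map is zero. Hence $\RG(X,\cO_X)\cong A\oplus K[-n]$. Since $n>\lambda$, every fiber has $H^0(X_s,\cO_{X_s})=k(s)$ and is geometrically connected. Q.E.D.

Theorem 2 has the following consequence.

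\noindent {\bf Lemma 4.} Let $A$ be local with infinite residue field, and let $K_0,\dots,K_l$ be concentrated complexes in degrees $\le0$. For all large $m$ there is a family $X$ of relative dimension $e=m+l+1$ with
\[\RG(X,\cO_X)\cong C\oplus F[-e],\qquad C=A\oplus\bigoplus_{i=0}^l K_i[-m-i],\]
where $F$ is a free module.

\noindent {\it Proof.} Let all $K_i$ lie in degrees $\ge-\lambda$. Take $m\ge 2\lambda+l+1$ so large that Theorem 2 gives a family $X_i$ of relative dimension $m+i$ for each $K_i$. Put $Z=\PP^e\times X_0\times\dots\times X_l$, the product being over $S$. By the K\"unneth formula $\RG(Z,\cO_Z)\cong C\oplus D$, where $D$ is the sum of the terms involving at least two of the $K_i$. The free complex $D$ lies in degrees $\ge 2(m-\lambda)\ge e$, and $C$ lies in degrees $<e$.

Suppose that $Z$ has relative dimension $\nu>e$. For large $t$, Serre vanishing and duality on the closed fiber give $\RG(Z,\cO_Z(-t))\cong F'[-\nu]$ with $F'$ free. Choose a smooth hypersurface section $Z'$ of degree $t$ as above. Any map $F'[-\nu]\to C$ vanishes. Therefore $\RG(Z',\cO_{Z'})\cong C\oplus D'$, where $D'$ is the cone of a map $F'[-\nu]\to D$. Again $D'$ is a free complex in degrees $\ge e$.

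Repeat this until the relative dimension is $e$, and call the result $X$. On the closed fiber the complement of $C$ now has cohomology only in degree $e$. So it is isomorphic to $F[-e]$ with $F$ free. The fibers remain geometrically connected because they have $h^0=1$. Q.E.D.

\noindent {\bf Proof that Theorem 2 implies Theorem 1.}

Deligne's theorem shows that (b) implies (a), also in the version with direct summands. Assume (a).

If $A$ is regular, let $K_i$ be a finite free resolution of $Q_i$. It is concentrated, because $Q_i$ is free at the points of $S_\Q$. Lemma 4 gives (b) and the additional assertions.

For general $A$ it is enough, by Lemma 4, to find for each $Q=Q_i$ a concentrated complex $K$ in degrees $\le0$ such that $Q$ is a direct summand of $H^0(K)$. Let $Q'$ be the kernel of a surjection $A^g\to Q$ and put $R=Q\oplus Q'$. Then $R_\Q$ is free. Choose a free presentation $F_1\to F_0\to R\to0$, and let $J$ be the kernel of $F_1\to F_0$. The module $J_\Q$ is stably free. After adding to $F_1$ a free summand which maps to zero, we may assume that $J_\Q$ is free. Choose elements of $J$ which form a basis of $J_\Q$. They define a free complex $K=(F_2\to F_1\to F_0)$ with $H^0(K)=R$. It is concentrated, since $K_\Q$ resolves the free module $R_\Q$. Q.E.D.

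We can also say exactly how the dimensions of the cohomology groups may jump.

\noindent {\bf Corollary 5.} Let $A$ be a local domain with infinite residue field. Let $h^i:S\to{\mathbb Z}$ be functions, with $h^i=0$ unless $0\le i\le l$, and put $\chi^i=h^i-h^{i-1}+\dots\pm h^0$. The following are equivalent.

(a) Each $\chi^i$ is upper semicontinuous, $\chi^l$ is constant, and each $h^i$ is constant on $S_\Q$.

(b) There are a family $X$ and an integer $m$ such that, for every $i\in\mathbb Z$, the function $\dim H^{m+i}(X_s,\cO_{X_s})-h^i(s)$ is constant on $S$.

\noindent {\it Proof.} Assume (b). Then $\chi^i$ is a constant minus the rank of a differential in a Grothendieck complex, and $\chi^l$ differs by a constant from $\pm\chi(\cO_{X_s})$. The last condition in (a) is Deligne's theorem, as $S_\Q$ is irreducible or empty.

For the converse, let $Z\subset S$ be closed and disjoint from $S_\Q$, with equations $z_1,\dots,z_g$. The complex
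\[K_Z:\quad A\xrightarrow{(z_1,\dots,z_g)}A^g\qquad\mbox{in degrees }-1,0\]
is concentrated. Both of its cohomology dimensions equal a constant plus the characteristic function of $Z$. Let $\eta$ be the generic point of $S$. For $0\le i<l$ and $t\ge1$ put
\[Z(i,t)=\{s:\chi^i(s)\ge\chi^i(\eta)+t\}.\]
By (a) these sets are closed and miss $S_\Q$. Only finitely many are nonempty, since $\chi^i$ attains its maximum at the closed point. Let $K_0=0$, and let $K_{i+1}$ be the sum of the $K_{Z(i,t)}$ over the nonempty $Z(i,t)$. For the family in Lemma 4, $\dim H^{m+i}(X_s,\cO_{X_s})$ differs by a constant from $\chi^i+\chi^{i-1}=h^i$. Q.E.D.

For the semi-Euler characteristic $\psi=\sum_{i\ {\rm even}}\dim H^i$ we obtain a contrast with the self-dual case treated in [6].

\noindent {\bf Corollary 6.} Let $A$ be local with infinite residue field, and let $\Sigma\subset S$ be any constructible set disjoint from $S_\Q$. There is a family for which $\psi(\cO_{X_s})$ has one parity on $\Sigma$ and the other parity off $\Sigma$.

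\noindent {\it Proof.} Every point of $\overline\Sigma$ is a specialization of a point of $\Sigma$, so $\overline\Sigma$ misses $S_\Q$. Modulo $2$, the characteristic function of $\Sigma$ is a finite sum of characteristic functions of closed sets $Z\subset\overline\Sigma$. Apply Theorem 2 to the sum of the corresponding $K_Z$. Q.E.D.

It remains to prove Theorem 3. We will realize $P$ as the cohomology of a vector bundle on a product of Grassmannians. The essential feature is that the rank and the negativity of this bundle stay bounded while the Grassmannians grow. Then $Y$ will be the associated projective bundle.

\bigskip
\noindent {\bf \S2. Admissible representations.}

Projective bundles parametrize quotients of rank one. For $1\le d<N$ let ${\rm Gr}(d,N)$ be the Grassmannian over $S$ with universal quotient $\cO^N\to U$ of rank $d$. The sheaf $\cO(1)=\det U$ is very ample and the canonical sheaf is $\cO(-N)$. Recall that $R\pi_*\cO=\cO$ for any Grassmann bundle $\pi$. The next lemma is well known.

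\noindent {\bf Lemma 7.} If $2\le d<N$, the identity of $U$ gives an isomorphism $A\cong\RG({\rm Gr}(d,N),{\mathcal E}nd\,U)$. The sheaf $({\mathcal E}nd\,U)(1)$ is globally generated.

\noindent {\it Proof.} At first allow $d\ge1$. The natural map $q:\PP(U)\to\PP^{N-1}$ is the Grassmann bundle of rank $d-1$ quotients of $\ker(\cO^N\to\cO(1))$. Its universal quotient $U'$ fits into a sequence
\[0\to U'\to U\to q^*\cO(1)\to0 .\]
Hence $\RG(U)=\RG(\PP(U),q^*\cO(1))=A^N$, by the tautological map. The quotient $\cO^N/U^\vee$ is universal for the dual Grassmannian, so the same statement for it gives $\RG(U^\vee)=0$.

Now let $d\ge2$. Applying the last vanishing locally on $\PP^{N-1}$ gives $Rq_*(U'^\vee)=0$. The sequence
\[0\to\cO\to U^\vee\otimes q^*\cO(1)\to U'^\vee\otimes q^*\cO(1)\to0\]
then shows that the cohomology of the middle term is $A$, generated by the tautological section. The derived direct image of the middle term on ${\rm Gr}(d,N)$ is ${\mathcal E}nd\,U$, and this section corresponds to the identity. Finally $({\mathcal E}nd\,U)(1)=U\otimes\bigwedge^{d-1}U$ is globally generated. Q.E.D.

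Let $G=GL_{d_1}\times\dots\times GL_{d_k}$ over $A$. We allow $k=0$. For $N$ larger than all the $d_i$ put
\[B_N={\rm Gr}(d_1,N)\times\dots\times{\rm Gr}(d_k,N),\qquad \cO(c)=\cO(c,\dots,c).\]
The frames of the universal quotients form a $G$-torsor on $B_N$. It attaches to each $G$-module $V$ a quasi-coherent sheaf $\widetilde V$, in such a way that the standard module of $GL_{d_i}$ gives the $i$-th universal quotient. This functor is exact and respects tensor operations. So
\[\Phi_N(V)=\RG(B_N,\widetilde V)\]
is a triangulated functor on the bounded derived category of $G$-modules. We have $\Phi_N(P)=P$ for a free complex $P$ with trivial action. Also $\Phi_N$ is unchanged if we enlarge $G$ by a factor which acts trivially.

A {\it representation} is a $G$-module which is finitely generated and projective over $A$. We call a representation $V$ {\it acyclic} if $\Phi_N(V)=0$ for all $N$. We call it {\it admissible} if $G$ acts trivially on $\det V$ and there is an integer $c\ge0$, independent of $N$, such that $\widetilde V(c)$ is globally generated on every $B_N$.

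Trivial representations are admissible, and so is the conjugation representation of $GL_d$ on matrices, by Lemma 7. Admissibility is preserved by direct sums, tensor products and enlarging $G$.

\noindent {\bf Lemma 8.} Let $0\to V'\to V\to V''\to0$ be an exact sequence of representations. Suppose that $V$ is admissible and that $G$ acts trivially on $\det V'$ or on $\det V''$. Then $V'$ and $V''$ are admissible.

\noindent {\it Proof.} The action is trivial on both determinants, so the associated invertible sheaves come from the affine scheme $S$. Let $\widetilde V(c)$ be globally generated. Then so is $\widetilde{V''}(c)$. If $\rho$ is the rank of $V''$, there is a natural surjection $\bigwedge^{\rho+1}V\to V'\otimes\det V''$. Hence $\widetilde{V'}((\rho+1)c)$ is globally generated. Q.E.D.

\bigskip
\noindent {\bf \S3. The first step: two terms.}

We replace a complex of two representations by a single representation of a larger group. The construction rests on the fact that the identity matrix of size $d$ has trace $d$, although it is nowhere zero and the trace is surjective.

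\noindent {\bf Lemma 9.} Let $b:V_0\to V_1$ be a map of admissible representations of $G$ such that $b_\Q$ has an equivariant right inverse. Let $C$ be the complex $V_0\to V_1$ in degrees $0,1$. Then there are an integer $d\ge2$, admissible representations $M$ and $W$ of $G\times GL_d$, a morphism $\gamma:C\to M$ in the derived category, and an equivariant map $w:W\to M$ such that

(i) $\Phi_N(\gamma)$ is an isomorphism for all $N$, and $W$ is acyclic;

(ii) $(H^0(\gamma),w):\ker b\oplus W\to M$ becomes an isomorphism after tensoring with $\Q$.

\noindent {\it Proof.} Equivariant homomorphisms between representations commute with the flat base change $A\to A_\Q$. So there are an equivariant map $a':V_1\to V_0$ and an integer $d'\ge2$ with $(ba')_\Q=d'$. Some positive integer kills $ba'-d'$. Multiplying by it, we get an equivariant map $a:V_1\to V_0$ and an integer $d\ge2$ with
\[ba=d.\]

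Let $T$ be the module of $d\times d$ matrices, with $GL_d$ acting by conjugation. Let $u:A\to T$ be the unit and $\tau:T\to A$ the trace, so that $\tau u=d$. The quotient $E=T/u(A)$ is a representation. It is acyclic by Lemma 7 and admissible by Lemma 8. Put $W=V_1\otimes E$. This is admissible, and it is acyclic by the K\"unneth formula.

Consider the sequence, in degrees $-1,0,1$,
\[{\mathcal M}:\qquad V_1\stackrel{\alpha}{\longrightarrow}(V_1\otimes T)\oplus V_0\stackrel{\beta}{\longrightarrow}V_1,\]
\[\alpha(v)=(v\otimes u(1),\,-a(v)),\qquad \beta(v\otimes t,\,x)=\tau(t)v+b(x).\]
It is a complex because $\beta\alpha=d-ba=0$. As maps of $A$-modules, $u$ is a split injection and $\tau$ is a split surjection. The same therefore holds for $\alpha$ and $\beta$. So $M=\ker\beta/{\rm im}\,\alpha$ is a representation, and ${\mathcal M}\cong M$ in the derived category. Two applications of Lemma 8 show that $M$ is admissible.

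The terms $V_0$ in degree $0$ and $V_1$ in degree $1$ form a subcomplex of ${\mathcal M}$ equal to $C$. Let $\gamma$ be the inclusion. The quotient ${\mathcal M}/C$ is the complex $V_1\to V_1\otimes T$, which is quasi-isomorphic to $W$. This proves (i).

Over $A_\Q$ we have $T_\Q=u(A_\Q)\oplus\ker\tau_\Q$ and $\ker\tau_\Q\cong E_\Q$. Thus ${\mathcal M}_\Q$ is the direct sum of $W_\Q$ and of $(V_1\to V_1\oplus V_0\to V_1)_\Q$. The complex $C_\Q$ lies in the second summand, and the quotient is the identity map of $(V_1)_\Q$. Hence $M_\Q=(\ker b)_\Q\oplus W_\Q$. A positive integer multiple of the inclusion of $W_\Q$ comes from an equivariant map $w:W\to M$. This proves (ii). Q.E.D.

Note that ${\rm rank}\,M={\rm rank}\,V_0+(d^2-2)\,{\rm rank}\,V_1\ge{\rm rank}\,V_0$.

\bigskip
\noindent {\bf \S4. The second step: any number of terms.}

We now absorb the terms of $P$ one at a time, starting from the right. The acyclic representation $W$ is what allows Lemma 9 to be applied again.

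\noindent {\bf Lemma 10.} Let $P$ be a concentrated complex in degrees $0,\dots,l$. There are a product $G$ of general linear groups, admissible representations $M$ and $W$ of $G$, a morphism $\varphi:P\to M$ in the derived category of $G$-modules, and an equivariant map $w:W\to M$ such that

(i) $\Phi_N(\varphi)$ is an isomorphism for all $N$, and $W$ is acyclic;

(ii) $(H^0(\varphi),w):H^0(P)\oplus W\to M$ becomes an isomorphism after tensoring with $\Q$;

(iii) ${\rm rank}\,M\ge{\rm rank}\,P^0$.

\noindent Here $G$ acts trivially on $P$.

\noindent {\it Proof.} We use induction on $l$. If $l=0$, take $G=1$, $M=P^0$ and $W=0$.

Let $l>0$. By Nakayama's lemma the last differential of $P_\Q$ is surjective, hence split. Descending through the degrees in this way, we see that $P_\Q$ is exact in positive degrees and that all its modules of cycles are projective direct summands.

Let $P'$ be the complex $P^1\to\dots\to P^l$ placed in degrees $0,\dots,l-1$. It is concentrated. There is an exact triangle
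\[P\longrightarrow P^0\stackrel{\delta}{\longrightarrow}P',\]
where $\delta$ is the first differential of $P$ up to sign. By the previous paragraph, $\delta_\Q:P^0_\Q\to H^0(P')_\Q$ is a split surjection.

Let $G',M',W',\varphi',w'$ be given by induction for $P'$. The morphism $\varphi'\delta:P^0\to M'$ goes between modules in degree zero, so it is an ordinary equivariant map. Put
\[V_0=P^0\oplus W',\qquad V_1=M',\qquad b=(\varphi'\delta,\,w').\]
Use (ii) to identify $M'_\Q$ with $H^0(P')_\Q\oplus W'_\Q$. Then $b_\Q=\delta_\Q\oplus{\rm id}$. So $b_\Q$ has an equivariant right inverse, and its kernel is $H^0(P)_\Q$. Lemma 9 now gives $G=G'\times GL_d$, the representations $M$ and $W$, the map $w$, and $\gamma:C\to M$.

Let $\iota:P^0\to V_0$ be the inclusion. Since $b\iota=\varphi'\delta$, there is a morphism of exact triangles
\[\begin{array}{ccccc}
P&\longrightarrow&P^0&\stackrel{\delta}{\longrightarrow}&P'\medskip\\
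\downarrow\theta&&\downarrow\iota&&\downarrow\varphi'\medskip\\
C&\longrightarrow&V_0&\stackrel{b}{\longrightarrow}&V_1.
\end{array}\]
The map $\Phi_N(\iota)$ is an isomorphism because $W'$ is acyclic, and $\Phi_N(\varphi')$ is one by induction. Hence so is $\Phi_N(\theta)$. Moreover $H^0(\theta):H^0(P)\to\ker b$ is the restriction of $\iota$, so it is an isomorphism after tensoring with $\Q$. Therefore $\varphi=\gamma\theta$ satisfies (i) and (ii). Property (iii) follows from the remark after Lemma 9. Q.E.D.

\bigskip
\noindent {\bf \S5. The third step: the projective bundle.}

We prove Theorem 3. Adding the complex $A\stackrel{1}{\to}A$ in degrees $0,1$, we may assume that $P^0\ne0$. Take $G$ and $M$ from Lemma 10. Let $r\ge1$ be the rank of $M$, and choose $c\ge 0$ such that $\widetilde M(c)$ is globally generated on every $B_N$. Neither $r$ nor $c$ depends on $N$. We may therefore fix $N$, larger than all the $d_i$, with
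\[N>(r+1)c.\]

Let $\pi:Y=\PP(\widetilde M)\to B_N$ be the projective bundle, with tautological quotient $H$. Then $Y\to S$ is a family and $\RG(Y,\cO_Y)=A$. Define
\[L=H\otimes\omega_{Y/S}^{-1}.\]
Since $R\pi_*H=\widetilde M$, Lemma 10 gives
\[\RG(Y,\omega_{Y/S}\otimes L)=\RG(B_N,\widetilde M)\cong P.\]

It remains to check positivity. The sheaf $\det\widetilde M$ comes from $S$, and the canonical sheaf of $B_N$ is $\cO(-N)$. Up to invertible sheaves from $S$ we thus have
\[\omega_{Y/S}^{-1}=H^{r}\otimes\pi^*\cO(N),\qquad L=H^{r+1}\otimes\pi^*\cO(N).\]
Global generators of $\widetilde M(c)$ embed $Y$ in some $\PP^g\times B_N$ so that the hyperplane bundle of $\PP^g$ restricts to $H\otimes\pi^*\cO(c)$. The two sheaves above are then the restrictions of
\[\cO(r)\boxtimes\cO(N-rc)\qquad\mbox{and}\qquad\cO(r+1)\boxtimes\cO(N-(r+1)c).\]
Both are relatively very ample by the choice of $N$.

Finally, for any $t\ge0$, the pair $(Y\times\PP^t,\,L\boxtimes\cO(t+1))$ has the same properties as $(Y,L)$. So every sufficiently large relative dimension occurs. This proves Theorem 3, and with it Theorems 1 and 2. Q.E.D.

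\bigskip
\noindent {\bf References.}

{\small
\noindent [1] B. Antieau, B. Bhatt and A. Mathew, Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$, Forum Math. Sigma 9 (2021).

\noindent [2] M. F. Atiyah and E. Rees, Vector bundles on projective 3-space, Invent. Math. 35 (1976).

\noindent [3] P. Deligne, Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales, Publ. Math. IH\'ES 35 (1968).

\noindent [4] P. Deligne and L. Illusie, Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham, Invent. Math. 89 (1987).

\noindent [5] G. Horrocks, Vector bundles on the punctured spectrum of a local ring, Proc. London Math. Soc. 14 (1964).

\noindent [6] G. R. Kempf, Deformations of semi-Euler characteristics, arXiv preprint (1992).

\noindent [7] C. Kothari, Arbitrarily large jumps in the de Rham and Hodge cohomology of families in characteristic $p$, arXiv:2304.07628.

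\noindent [8] N. Lauritzen and A. P. Rao, Elementary counterexamples to Kodaira vanishing in prime characteristic, Proc. Indian Acad. Sci. Math. Sci. 107 (1997).

\noindent [9] D. Mumford, Theta characteristics of an algebraic curve, Ann. Sci. \'Ecole Norm. Sup. 4 (1971).

\noindent [10] A. Petrov, Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator, arXiv:2302.11389.

\noindent [11] M. Raynaud, Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$, in C. P. Ramanujam, a Tribute, Springer, 1978.

\noindent [12] J.-P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, Symposium Internacional de Topolog\'{\i}a Algebraica, Mexico, 1958.

\noindent [13] J. Suh, Plurigenera of general type surfaces in mixed characteristic, Compositio Math. 144 (2008).

\noindent [14] B. Totaro, The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay, J. Algebraic Geom. 28 (2019).

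\noindent [15] R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, Invent. Math. 164 (2006).
}

\end{document}
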